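# An elementary proof of the Goto–Sakurai theorems on the equality $I^2=QI$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q$ be a parameter ideal of a Noetherian local ring $(A,\mathfrak m)$, and let $I=Q:\mathfrak m$. Goto and Sakurai proved that $I^2=QI$ for large classes of parameter ideals in Buchsbaum rings. We derive these results directly from the Buchsbaum colon condition, using an explicit formula that lifts socle elements. The proof needs no local cohomology, no theory of $d$-sequences, and no prior knowledge of the Cohen–Macaulay case. The same formula gives their existence theorem for general local rings without its unmixedness hypothesis, and the theorem of Cuong and Truong for generalized Cohen–Macaulay rings.

## 1. Introduction

Throughout, $(A,\mathfrak m)$ is a Noetherian local ring of dimension $d\ge1$ and multiplicity $e(A)$. For a parameter ideal $Q=(a_1,\dots,a_d)$ put
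$$I=Q:\mathfrak m,\qquad \operatorname{ir}(Q)=\ell(I/Q).$$
Let $r(A)$ be the supremum of $\operatorname{ir}(Q)$ over all parameter ideals. A *parameter* is a member of some system of parameters.

The ring $A$ is *Buchsbaum* if
$$(a_1,\dots,a_{i-1}):a_i=(a_1,\dots,a_{i-1}):\mathfrak m\qquad(1\le i\le d)$$
for every system of parameters [SV]. This condition passes to the quotient by a parameter.

### Known results

Corso, Huneke, Polini and Vasconcelos proved that $I^2=QI$ if $A$ is Cohen–Macaulay and not regular [CHV, CP, CPV]. The main theorems of Goto and Sakurai [GS] give $I^2=QI$ in a Buchsbaum ring in each of the following cases.

* **[GS, 3.6]** $e(A)>1$, and some $a_i$ equals $x^n$ with $n\ge2$.
* **[GS, 3.9]** $e(A)>1$ and $\operatorname{ir}(Q)=r(A)$.
* **[GS, 3.11]** $d\ge2$ or $e(A)>1$, and $Q$ lies in a sufficiently high power of $\mathfrak m$. For such $Q$ one also has $\operatorname{ir}(Q)=r(A)$ [GS, 3.13].

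They also proved Theorem B below under the extra hypothesis that $\dim A/\mathfrak p=d$ for all $\mathfrak p\in\operatorname{Ass}A$ [GS, 2.1].

Their proofs proceed by induction on $d$, starting from the Cohen–Macaulay theorem and using Huneke's theory of $d$-sequences [Hu]. For 3.9 and 3.11 they further use:

* the Goto–Suzuki formula for $r(A)$ in terms of local cohomology and the canonical module [GSu];
* a comparison of the Ext and Koszul descriptions of local cohomology;
* Goto's computation of the kernel of $A/Q\to H^d_{\mathfrak m}(A)$ [Go];
* Nagata's theorem that an unmixed local ring of multiplicity one is regular.

Cuong and Truong [CT] extended 3.11 and 3.13 to generalized Cohen–Macaulay rings, building on these methods. Cuong and Quy [CQ1] reproved the statement on $\operatorname{ir}(Q)$ by a splitting theorem for local cohomology. For Buchsbaum rings their result applies to all $Q\subseteq\mathfrak m^2$. Combined with [GS], it shows that $\mathfrak m^2$ suffices in 3.11.

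### Results

We use the hypothesis

> **(H)** $e(A)>1$, or at least two of $a_1,\dots,a_d$ lie in $\mathfrak m^2$.

**Theorem A.** *Let $A$ be Buchsbaum.*

1. *If* (H) *holds and some $a_i$ lies in $\mathfrak m^2$, then $I^2=QI$.*
2. *If* (H) *holds and $\operatorname{ir}(Q)=r(A)$, then $I^2=QI$.*
3. *If $Q\subseteq\mathfrak m^2$, then $\operatorname{ir}(Q)=r(A)$.*

Part 1 contains [GS, 3.6, 3.8 and 3.11], part 2 contains [GS, 3.9], and part 3 contains [GS, 3.13].

**Theorem B.** *Let $A$ be a homomorphic image of a Gorenstein local ring, with $d\ge2$. Then $A$ has a system of parameters $y_1,\dots,y_d$ such that $I^2=QI$ for every $Q=(y_1^{n_1},\dots,y_d^{n_d})$ with all $n_i\ge1$.*

### What is new

The main contribution is the proof. Theorem A is proved in Sections 2 and 3 with none of the tools listed above. It uses only the Hilbert–Samuel polynomial, prime avoidance and the long exact sequence of Ext. The induction on dimension for $I^2=QI$ is replaced by a direct calculation of coefficients. The cohomological arguments are replaced by formula (1) below and a length count.

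Two statements are also stronger than in [GS]. Theorem A(1) allows an arbitrary element of $\mathfrak m^2$ as one generator, a form I have not found in the literature. Theorem B needs no unmixedness.

Theorem B uses one further standard result, the annihilator theorem stated in Section 4. It serves only to choose the parameters. No result of [GS] is used in any proof.

## 2. Two lemmas

The first lemma refines [GS, 2.2], whose one-dimensional argument we adapt. The second alternative in (H) removes any need to treat multiplicity one separately.

**Lemma 1.** *If* (H) *holds, then $\mathfrak mI=\mathfrak mQ$ and $I^2\subseteq Q\cap(Q^2:\mathfrak m)$.*

*Proof.* If $d\ge2$ and $x\in\mathfrak m^s$ is a parameter, the exact sequences
$$A/\mathfrak m^{n-s}\xrightarrow{\ x\ }A/\mathfrak m^n\longrightarrow A/(\mathfrak m^n+(x))\longrightarrow0$$
give $e(A/(x))\ge s\,e(A)$, on comparing lengths for large $n$. Hence (H) implies that each of the one-dimensional rings $A/(a_i: i\ne j)$ has multiplicity greater than one.

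Suppose $\alpha y\notin\mathfrak mQ$ for some $\alpha\in\mathfrak m$ and $y\in I$. Then $\alpha y=\sum r_ia_i$ with some $r_j$ a unit. Put $B=A/(a_i:i\neq j)$ and $\mathfrak n=\mathfrak mB$. We have $y\mathfrak n\subseteq QB=\alpha yB$. The ideal $N=0:_By$ is killed by $QB$, so it has finite length, and the inclusion gives $\mathfrak n=\alpha B+N$. For large $n$ we have $\mathfrak n^{n-1}N=0$, and hence $\mathfrak n^n=\alpha^nB$. Thus $e(B)=1$, a contradiction.

So $\mathfrak mI=\mathfrak mQ$, and $I\ne A$ by Nakayama's lemma. Therefore $I^2\subseteq\mathfrak mI\subseteq Q$ and $\mathfrak mI^2=\mathfrak mQ^2\subseteq Q^2$. ∎

Under (H), the equality $I^2=QI$ therefore follows from
$$Q\cap(Q^2:\mathfrak m)\subseteq QI.\tag{$*$}$$

The next lemma is the key step. The idea of writing a parameter as a sum of products appears in [CQ1], where it is applied to extension classes of local cohomology modules. Here it yields the required element explicitly.

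**Lemma 2 (socle lifting).** *Let $J\subseteq U$ be ideals of $A$, and let $a\in\mathfrak m\,(J:U)$ satisfy $U:a=U$. Then*
$$(U+(a)):\mathfrak m=U+\big((J+(a)):\mathfrak m\big).$$

*Proof.* Only $\subseteq$ needs proof. Passing to $A/J$, assume $J=0$. Write $a=\sum_k b_kc_k$ with $b_kU=0$ and $c_k\in\mathfrak m$. Multiplication by $b_k$, or by $a$, is then a well-defined linear map $A/U\to A$.

Let $\mathfrak my\subseteq U+(a)$. Since $a$ is a nonzerodivisor on $A/U$, there is a linear map $\varphi:\mathfrak m\to A/U$ determined by $\alpha y\equiv a\varphi(\alpha)\pmod U$. Put
$$z=\sum_k b_k\,\varphi(c_k)\in A.\tag{1}$$
For every $\alpha\in\mathfrak m$,
$$\alpha z=\sum_k b_k\,\varphi(\alpha c_k)=\sum_k b_kc_k\,\varphi(\alpha)=a\varphi(\alpha).$$
So $z\in(a):\mathfrak m$. Taking $\alpha=a$ gives $a(y-z)\in U$, whence $y-z\in U$. ∎

## 3. Proof of Theorem A

Put
$$J=(a_1,\dots,a_{d-1}),\qquad a=a_d,\qquad U=J:\mathfrak m,\qquad L=(Q+U):\mathfrak m .$$
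Then $U\subseteq I\subseteq L$. The Buchsbaum condition gives $J:a=J:a^2=U$. Hence $U:a=U$ and $Q\cap U=J$.

**Claim.** *If $L=I$, then $(*)$ holds.*

*Proof.* Let $z=\sum_{i=1}^d a_ic_i$ satisfy $\mathfrak mz\subseteq Q^2$. We show that every $c_i$ lies in $I$.

Reducing modulo $J$ gives $a\,\mathfrak mc_d\subseteq J+(a^2)$. So $\mathfrak mc_d\subseteq(a)+U$, and $c_d\in L=I$. Consequently $z'=z-ac_d$ satisfies
$$\mathfrak mz'\subseteq J\cap Q^2=J\cap(JQ+aQ)=JQ+a(Q\cap U)=JQ .$$
Now fix $i<d$ and put $J_i=(a_j: j\ne i,d)$. Reducing modulo $J_i$ gives $a_i\,\mathfrak mc_i\subseteq J_i+a_iQ$. Therefore
$$\mathfrak mc_i\subseteq Q+(J_i:a_i)=Q+(J_i:\mathfrak m)\subseteq Q+U,$$
and $c_i\in L=I$. ∎

**Part 1.** Reorder the generators so that $a\in\mathfrak m^2$. Since $\mathfrak m\subseteq J:U$, Lemma 2 gives $L=U+I=I$. The Claim and Lemma 1 now give $I^2=QI$.

**Part 2.** We have $(Q+U)/Q\cong U/J$. Also $L/(Q+U)$ is the socle of $(A/U)/a(A/U)$. Since $a\in\mathfrak m$ is a nonzerodivisor on $A/U$, this socle is isomorphic to $\operatorname{Ext}^1_A(A/\mathfrak m,A/U)$. Thus
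$$\operatorname{ir}(J+(a))\le\ell(L/Q)=\ell(U/J)+\ell\big(\operatorname{Ext}^1_A(A/\mathfrak m,A/U)\big),\tag{2}$$
with equality exactly when $L=I$.

The right side of (2) depends only on $J$. By Lemma 2, as in part 1, it is attained whenever the last parameter lies in $\mathfrak m^2$. In particular it equals $\operatorname{ir}(J+(a^2))$, which is at most $r(A)$. So $\operatorname{ir}(Q)=r(A)$ forces $L=I$, and the Claim and Lemma 1 apply again.

**Part 3.** The discussion of (2) did not use (H). It shows that replacing one member of a system of parameters by an element of $\mathfrak m^2$ cannot decrease $\operatorname{ir}$, provided the result is again a system of parameters.

We finish with the usual exchange of parameters (compare [CQ2, Theorem 3.2]). Let $Q\subseteq\mathfrak m^2$, and let $b_1,\dots,b_d$ be any system of parameters. We prove $\operatorname{ir}(b_1,\dots,b_d)\le\operatorname{ir}(Q)$ by induction on $d$. The case $d=1$ was just proved.

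For $d\ge2$, choose $c\in\mathfrak m^2$ outside the minimal primes of $(a_1,\dots,a_{d-1})$ and of $(b_1,\dots,b_{d-1})$. Then
$$\operatorname{ir}(b_1,\dots,b_d)\le\operatorname{ir}(b_1,\dots,b_{d-1},c)\le\operatorname{ir}(a_1,\dots,a_{d-1},c)\le\operatorname{ir}(Q).$$
The middle inequality is the induction hypothesis for $A/(c)$. This completes the proof of Theorem A. ∎

We recover the two classes of rings in [GS, 3.7 and 3.10] in which the equality always holds.

**Corollary 3.** *The equality $I^2=QI$ holds for every parameter ideal of $A$ in each of the following cases.*

1. *$A=R/(g)$, where $(R,\mathfrak n)$ is Buchsbaum, $\dim R\ge2$, $e(R)>1$, and $g\in\mathfrak n^2$ is a parameter.*
2. *$A$ is Buchsbaum, $e(A)>1$, and $\operatorname{ir}(Q)$ does not depend on $Q$.*

*Proof.* In case 1, the preimage of $Q$ in $R$ is generated by a system of parameters containing $g$. Apply Theorem A(1) to it and reduce modulo $g$. Case 2 follows from Theorem A(2). ∎

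One cannot replace $\mathfrak m^2$ by $\mathfrak m$ in Theorem A(1). The ring $k[[X,Y,Z]]/(X^3,XY,Y^2-XZ)$ is Buchsbaum of multiplicity three, and $I^2\ne QI$ for $Q=(Z)$ [GS, 5.15 and 5.17].

## 4. General local rings

We no longer assume that $A$ is Buchsbaum. Put $Q_0=0$, $Q_i=(a_1,\dots,a_i)$ and $U_i=Q_{i-1}:a_i$. We now treat the coefficients one at a time, in the manner of [GS, Claim 2.12].

**Proposition 4.** *Suppose that $U_i\cap Q=Q_{i-1}$ and $a_i\in\mathfrak m\,(Q_{i-1}:U_i)$ for all $i$. Then $(*)$ holds.*

*Proof.* The first hypothesis gives $U_i:a_i=U_i$. It also gives $QU_i\subseteq Q_{i-1}$, so $U_i\subseteq U_j$ for $i\le j$. We first show that
$$(Q+U_i):\mathfrak m\subseteq I+U_i.\tag{3}$$
Suppose $\mathfrak my\subseteq Q_j+U_i$ with $j\ge i$, starting from $j=d$. Apply Lemma 2 to $Q_{j-1}\subseteq U_j$ and $a_j$. It gives $y=y'+u$ with $y'\in Q_j:\mathfrak m\subseteq I$ and $u\in U_j$. If $j=i$, we are done. Otherwise
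$$\mathfrak mu\subseteq(Q_j+U_i)\cap U_j=Q_{j-1}+U_i,$$
and we repeat with $u$ and $j-1$. This proves (3).

Next we show by induction on $i$ that $z\in Q_i$ and $\mathfrak mz\subseteq Q_iQ$ imply $z\in QI$. The case $i=0$ is trivial, and the case $i=d$ is $(*)$.

Write $z=z'+a_ic$ with $z'\in Q_{i-1}$. Then $a_i\mathfrak mc\subseteq Q_{i-1}+a_iQ$, so $\mathfrak mc\subseteq Q+U_i$. By (3), $c\in I+U_i$. Since $a_iU_i\subseteq Q_{i-1}$, we may change $z'$ and assume $c\in I$. Then
$$\mathfrak mz'\subseteq Q_{i-1}\cap Q_iQ=Q_{i-1}Q+a_i(Q\cap U_i)=Q_{i-1}Q .$$
By induction $z'\in QI$, and hence $z\in QI$. ∎

It remains to choose the parameters. For a local ring $B$, let $\mathfrak b(B)$ be the ideal of elements that annihilate
$$\big((t_1,\dots,t_{i-1}):t_i\big)/(t_1,\dots,t_{i-1})$$
for every part $t_1,\dots,t_i$ of a system of parameters of $B$. We use the following standard result; see [Sch, Satz 2.4.5] and [BH, Theorem 8.1.1], or the summary in [CQ2, Remark 2.2].

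> **Annihilator theorem.** Let $(B,\mathfrak n)$ be a Noetherian local ring of positive dimension. Then $\mathfrak b(B)$ contains $\prod_{i<\dim B}\operatorname{Ann}H^i_{\mathfrak n}(B)$. If $B$ is a homomorphic image of a Gorenstein local ring, this product contains a parameter.

The construction below is that of Cuong's $p$-standard systems of parameters [Cu]. Goto and Sakurai quote his theorem on them. We prove the one property that we need.

**Lemma 5.** *Let $x_1,\dots,x_d$ be a system of parameters, and put $B_j=A/(x_{j+1},\dots,x_d)$. Suppose that the image of $x_j$ lies in $\mathfrak b(B_j)$ for every $j$. Let $a_i=x_i^{n_i}$ with $n_i\ge1$. Then $U_i\cap Q=Q_{i-1}$ and $x_iU_i\subseteq Q_{i-1}$ for all $i$.*

*Proof.* Fix $i$. Put $P_j=Q_{i-1}+(x_j,\dots,x_d)$ for $i\le j\le d$, and $P_{d+1}=Q_{i-1}$.

Let $s\in U_i\cap P_j$ with $j\le d$, and write $s\equiv x_jt\pmod{P_{j+1}}$. Then $a_ix_jt\in P_{j+1}$. Both $x_i$ and $x_j$ are parameters of $B_j/Q_{i-1}B_j$, so $a_1,\dots,a_{i-1},a_ix_j$ is part of a system of parameters of $B_j$. The hypothesis on $x_j$ gives $x_jt\in P_{j+1}$, that is, $s\in P_{j+1}$.

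Taking $j=i,\dots,d$ in turn yields $U_i\cap P_i=Q_{i-1}$. Since $P_i$ contains $Q$ and $x_i$, both assertions follow. ∎

**Proof of Theorem B.** By the annihilator theorem, we can choose $x_d,x_{d-1},\dots,x_1$ successively to satisfy the hypothesis of Lemma 5. Put $y_i=x_i^2$ and $a_i=y_i^{n_i}$. Since $a_i\in\mathfrak mx_i$, Lemma 5 gives both hypotheses of Proposition 4, so $(*)$ holds. Since $d\ge2$ and $Q\subseteq\mathfrak m^2$, condition (H) holds too. Lemma 1 gives $I^2=QI$. ∎

The first part of the final corollary is [GS, 2.13] without unmixedness. The second is [CT, Theorem 1.2].

**Corollary 6.**

1. *Every Noetherian local ring of dimension at least two has infinitely many parameter ideals $Q$ with $I^2=QI$.*
2. *Suppose that $H^i_{\mathfrak m}(A)$ has finite length for $i<d$, and that $d\ge2$ or $e(A)>1$. Choose $n\ge1$ with $\mathfrak m^n\subseteq\mathfrak b(A)$. Then $I^2=QI$ for every parameter ideal $Q\subseteq\mathfrak m^{n+1}$.*

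*Proof.* (1) By Cohen's structure theorem, Theorem B applies to $\widehat A$. It gives such ideals inside every power of the maximal ideal. Each parameter ideal of $\widehat A$ is extended from one of $A$, and the equality descends by faithful flatness.

(2) The integer $n$ exists by the annihilator theorem. By definition, $\mathfrak b(A)$ maps into $\mathfrak b(A/(a_{j+1},\dots,a_d))$ for each $j$. So Lemma 5 applies with $x_i=a_i$ and gives $U_i\cap Q=Q_{i-1}$. Moreover $a_i\in\mathfrak m\,\mathfrak b(A)\subseteq\mathfrak m\,(Q_{i-1}:U_i)$, and (H) holds. Apply Proposition 4 and Lemma 1. ∎
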